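\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hyp}{\mathbb H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Hyperbolic cone-manifold structures from two half-turns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mathews proved that almost every representation of a closed genus $g$ surface group into $PSL_2\R$ which has Euler number $\pm(2g-3)$, and takes a non-separating simple closed curve to an elliptic, is the holonomy of a hyperbolic structure with one cone point of angle $4\pi$. We give a short proof. If the elliptic has infinite order, Dehn twists bring the holonomy of a handle close to a pair of half-turns, and the structure can then be written down. No ergodic theory or harmonic maps are needed.

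Two independent supplements remove the word ``almost'' by elementary means, and recover Mathews' theorem on the genus 2 surface.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{One example goes a long way}

Take a hyperbolic surface of genus $g-1$ with one geodesic boundary component. Divide the boundary into four equal arcs, and glue opposite arcs as one does to make a torus from a square. The result is a closed surface of genus $g$. Four straight angles have met at one point, so it has one cone point, of angle $4\pi$. The two generators of the new handle have half-turns as their holonomy.

This example looks very special. We shall see that almost every representation considered by Mathews in \cite{M} is, after a change of marking, a small perturbation of it.

\subsection{Results and discussion}

Throughout, $S$ is a closed oriented surface of genus $g\geq2$, and $e(\rho)$ is the Euler number of a representation $\rho:\pi_1(S)\to PSL_2\R$. Call $\rho$ \emph{geometric} if it is the holonomy of a hyperbolic cone-manifold structure on $S$, of either orientation, with exactly one cone point, of angle $4\pi$. Our aim is a simple proof of the following.

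\begin{thm}[Mathews {\cite[Theorem 1.3]{M}}]\label{main}
Almost every representation with $e(\rho)=\pm(2g-3)$ which takes some non-separating simple closed curve to an elliptic is geometric.
\end{thm}

The original proof rests on a construction of cone structures on punctured tori, a collar estimate, Goldman's ergodicity theorem for the punctured torus \cite{G03}, and a disintegration of the symplectic measure. Two other routes are now known. Lin \cite{L} deduces an almost-everywhere statement, for all nonzero Euler numbers, from the ergodicity theorem of March\'e--Wolff \cite{MW}. Deroin--Tholozan \cite{DT} prove that \emph{every} representation with $|e(\rho)|=2g-3$ is geometric, by studying harmonic maps as the surface degenerates to a nodal curve.

We replace this machinery by the density of an irrational rotation, applied twice. Like Mathews, we use the Milnor--Wood inequality and Goldman's classical theorem on extremal Euler number. Our exceptional set is explicit: it is enough that the elliptic have infinite order.

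A second argument, longer but still elementary, leaves no exceptions.

\begin{thm}\label{every}
Every representation with $e(\rho)=\pm(2g-3)$ which takes some non-separating simple closed curve to an elliptic is geometric.
\end{thm}

For completeness we also treat the other result on cone structures in \cite{M}.

\begin{thm}[Mathews {\cite[Theorem 1.2]{M}}]\label{two}
If $g=2$, $e(\rho)=\pm1$, and an essential separating simple closed curve has non-hyperbolic image, then $\rho$ is geometric.
\end{thm}

All three statements are contained in \cite{DT}, so only proofs are at issue here. We do not recover the full theorem of that paper.

\begin{qn}
Is there a comparably elementary proof for Euler number $\pm(2g-3)$ when no non-hyperbolic simple curve is given?
\end{qn}

Several ingredients are borrowed. Cutting off a handle and applying Goldman's theorem to the rest is Mathews' strategy. So are the use of a basepoint near an elliptic fixed point, and the attaching of a pentagon at a cusp. Twisting along an irrational elliptic is a standard device in ergodicity proofs \cite{G03,GX,MW}, and the plan of moving a representation close to a known holonomy is described in \cite{DT}. The four-arc example appears in genus 2 in Faraco--Maret \cite{FM}, whose slit construction we use in section \ref{sec:two}. Section \ref{sec:every} uses Delaunay's empty circle argument, in the linear form of Epstein--Penner \cite{EP}.

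Faraco's preprint \cite{F} gives an earlier argument for removing ``almost'' from Mathews' theorem. To our recollection it also uses the four-arc gluing and twists along elliptic curves. We have not been able to compare details, and claim priority for neither idea. Our contribution is the direct passage to a pair of half-turns in section \ref{sec:main}, and the minimisation in section \ref{sec:every}.

\subsection{Structure of this paper}

Section \ref{sec:background} states the results we quote. Section \ref{sec:sew} shows how to sew up a handle, and section \ref{sec:main} proves theorem \ref{main}. A reader who wants only that theorem may stop there. Sections \ref{sec:every} and \ref{sec:two} prove theorems \ref{every} and \ref{two}.

\section{Background}\label{sec:background}

\subsection{The Euler number}

We write $[a,b]=aba^{-1}b^{-1}$. A commutator in $PSL_2\R$ lifts canonically to $SL_2\R$, and also to $\widetilde{PSL_2\R}$, which acts on the universal cover $\R$ of the circle at infinity.

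Let $F$ be a compact oriented surface of genus $k\geq1$ with at most one boundary component, and let $\rho$ be a representation of $\pi_1(F)$ which is not elliptic on the boundary. The product of the $k$ lifted commutators of standard generators then has integer translation number. This integer is the (relative) \emph{Euler number} $e(\rho)$. It is additive when a closed surface is cut along a separating curve with non-elliptic image. We quote three classical facts; see \cite{G88,BIW}.

\begin{enumerate}
\item \emph{Milnor--Wood inequality.} If $F$ is closed, then $|e(\rho)|\leq 2k-2$.
\item \emph{Goldman's theorem.} If $F$ has boundary and $|e(\rho)|=2k-1$, then $\rho$ is the holonomy of a complete hyperbolic structure on the interior of $F$. The end is a funnel or a cusp according as the boundary holonomy is hyperbolic or parabolic.
\item \emph{Area formula.} If $F$ is closed, every piecewise smooth equivariant map $\tilde F\to\hyp^2$ has signed area $\pm2\pi e(\rho)$ over $F$. By Gauss--Bonnet, the holonomy of a structure with cone angles $2\pi(1+s_i)$, $s_i\in\Z_{\geq0}$, therefore has $|e(\rho)|=2k-2-\sum s_i$.
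\end{enumerate}

\subsection{The measure on the character variety}

The conjugacy classes of representations of $\pi_1(S)$ with $|e(\rho)|=2g-3$ form a real analytic symplectic manifold $X$ \cite{G84}. ``Almost every'' refers to the symplectic volume, and we need only that this is a smooth measure. In \cite{M} a class is recorded by the traces of a lift to $SL_2\R$; this finite ambiguity does not affect null sets.

\subsection{Handles}

A \emph{handle} is a pair $(A,B)$ of simple loops on $S$ which cross at the basepoint and are otherwise disjoint. Any non-separating simple closed curve can serve as $A$. Cutting along $A\cup B$ leaves a surface $W$ of genus $g-1$, whose boundary has four sides reading $ABA^{-1}B^{-1}$. We base $W$ at the first corner, so that
\[
\pi_1(S)=\langle\, \pi_1(W),A,B \mid \partial W=[A,B]\,\rangle .
\]
Given $\rho$, write $a=\rho(A)$, $b=\rho(B)$, $c=[a,b]$ and $\Gamma=\rho(\pi_1(W))$.

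The substitutions $(A,B)\mapsto(A,BA)$ and $(A,B)\mapsto(AB,B)$ preserve $[A,B]$. Extended by the identity on $\pi_1(W)$, they are automorphisms of $\pi_1(S)$ induced by Dehn twists. Hence the \emph{twists}
\begin{equation}\label{twists}
(a,b)\mapsto(a,ba),\qquad (a,b)\mapsto(ab,b)
\end{equation}
do not change $c$, $\Gamma$, $e(\rho)$, or whether $\rho$ is geometric.

\section{How to sew up a handle}\label{sec:sew}

From now on $|e(\rho)|=2g-3$. We begin with two matrix computations. Let
\[
r_t=\begin{pmatrix}\cos t&\sin t\\-\sin t&\cos t\end{pmatrix},
\]
a rotation about $i\in\hyp^2$. For $v\in SL_2\R$ let $\|v\|^2=2\cosh\dist(i,vi)$ be the sum of the squares of the entries. Then
\begin{align}
\Tr[r_t,v]&=2+(\|v\|^2-2)\sin^2t, \label{comm}\\
\Tr(vr_t)&=\alpha\cos t+\beta\sin t,\qquad\text{where }\alpha^2+\beta^2=\|v\|^2+2>0. \label{wave}
\end{align}
By conjugation, corresponding formulas hold for rotations about any point.

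\begin{lem}\label{rest}
If $a$ is elliptic, then $c$ is hyperbolic, and $\rho|_{\pi_1(W)}$ is the holonomy of a complete hyperbolic surface $\hat W=\hyp^2/\Gamma$ with a funnel.
\end{lem}

\begin{proof}
By \eqref{comm}, $[a,v]$ is hyperbolic or trivial for every $v\in PSL_2\R$. So its canonical lift has integer translation number. This number is continuous in $v$ and vanishes at $v=1$, so it vanishes at $v=b$. By additivity, $\rho|_{\pi_1(W)}$ has Euler number $\pm(2g-3)$. If $c$ were trivial, we would obtain a representation of a closed surface of genus $g-1$ violating the Milnor--Wood inequality. So $c$ is hyperbolic, and Goldman's theorem applies.
\end{proof}

For $x\in\hyp^2$, let $Z(x)$ be the piecewise geodesic path with successive vertices
\[
x,\quad ax,\quad abx,\quad aba^{-1}x,\quad cx .
\]
Say that $Z(x)$ \emph{bounds} if $W$ has a hyperbolic structure with holonomy $\rho|_{\pi_1(W)}$ whose four sides, lifted from the base corner, develop homeomorphically onto the four sides of $Z(x)$.

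\begin{lem}\label{sew}
If $Z(x)$ bounds, then $\rho$ is geometric. In the situation of lemma \ref{rest}, $Z(x)$ bounds whenever its sides have positive length and it projects to a simple closed curve in $\hat W$.
\end{lem}

\begin{proof}
Map the preimage of $A\cup B$ in $\tilde S$ to $\hyp^2$, sending the vertex labelled $\gamma\in\pi_1(S)$ to $\rho(\gamma)x$, and edges to geodesic segments at constant speed. After reparametrising the sides of $W$, this agrees along $\partial\tilde W$ with the developing map of $W$. Translates of $\tilde W$ tile $\tilde S$, so we obtain a $\rho$-equivariant map $\tilde S\to\hyp^2$.

All tiles are mapped with the same orientation, so there is no folding along edges. Pulling back the metric gives a hyperbolic structure with holonomy $\rho$, singular at most at the basepoint. The angle there is a positive multiple of $2\pi$, and the area formula makes it $4\pi$.

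For the second statement, the projection of $Z(x)$ represents $c$, so it is homotopic to the geodesic bounding the funnel. Being simple, it is isotopic to that geodesic, and cuts off the required copy of $W$.
\end{proof}

\section{Representations with an elliptic curve}\label{sec:main}

\subsection{Twisting towards two half-turns}

\begin{prop}\label{irrational}
If $a$ is elliptic of infinite order, then $\rho$ is geometric.
\end{prop}

\begin{proof}
Let $\mathcal O$ be the set of pairs obtained from $(a,b)$ by repeated twists \eqref{twists}, and let $K$ be its closure in $PSL_2\R\times PSL_2\R$. The twists map $K$ into itself, and every pair in $K$ has commutator $c$.

\emph{$K$ contains a pair of half-turns.} Conjugate so that $a$ fixes $i$. The powers of $a$ are dense in the rotations about $i$, so $(a,br_t)\in K$ for all $t$. By \eqref{wave}, $\Tr(br_t)$ has a simple zero $t_0$. Thus $j_2=br_{t_0}$ is a half-turn, and there are $t$ arbitrarily near $t_0$ for which $br_t$ is elliptic of infinite order.

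For these $t$, the other twist shows that $(as,br_t)\in K$ for every rotation $s$ about the centre of $br_t$. Letting $t\to t_0$, we get $(as,j_2)\in K$ for every rotation $s$ about the centre of $j_2$. By \eqref{wave} again, we can choose $s$ so that $j_1=as$ is a half-turn.

\emph{For this pair, $Z(x)$ runs along the boundary geodesic.} Since $c=(j_1j_2)^2$ is hyperbolic, the two centres are distinct and the line through them is the axis of $c$. Choose an arclength coordinate $u$ on it such that $j_1(u)=m-u$ and $j_2(u)=-m-u$, with $m>0$. Let $x$ be the point $u=0$. The vertices of $Z(x)$, formed with $(j_1,j_2)$, are
\[
0,\quad m,\quad 2m,\quad 3m,\quad 4m,
\]
and $c$ translates by $4m$. So $Z(x)$ projects to the simple closed geodesic bounding the funnel of $\hat W$, traversed once.

A simple closed polygon with sides of positive length stays simple when its vertices move slightly. All pairs in $\mathcal O$ have the same $c$ and the same $\hat W$. Hence $Z(x)$ projects to a simple closed curve for any pair in $\mathcal O$ close enough to $(j_1,j_2)$, and lemma \ref{sew} applies.
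\end{proof}

\subsection{Finite order is rare}

\begin{proof}[Proof of theorem \ref{main}]
Fix a non-separating simple closed curve $A$ and a number $\tau\in[0,4)$. We claim that the set where $\Tr^2\rho(A)=\tau$ is null in $X$.

Otherwise the analytic function $\Tr^2\rho(A)$ equals $\tau$ on a whole component of $X$. Take $\rho$ in that component and complete $A$ to a handle. Keeping $\rho|_{\pi_1(W)}$ fixed, deform $(a,b)$ through the pairs $(a,br_t)$ to $(a,j_2)$, as above. Then deform it through the pairs $(as,j_2)$, with $s$ a rotation about the centre of $j_2$. The commutator never changes, so this is a path of representations of $\pi_1(S)$. By \eqref{wave}, $\Tr^2(as)$ is not constant, a contradiction.

There are countably many classes of curves $A$, and countably many values of $\tau$ given by elliptics of finite order. So outside a null set, every elliptic image of a non-separating simple closed curve has infinite order. Proposition \ref{irrational} finishes the proof.
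\end{proof}

\section{Doing without ``almost''}\label{sec:every}

We now prove theorem \ref{every}, without using section \ref{sec:main}. Fix $A$ such that $a$ is a rotation about a point $p$, through an unsigned angle $\theta\in(0,\pi]$. We shall vary $B$.

\subsection{Zigzags}

For a handle $(A,B)$ put $q=abp$ and $d=\dist(p,q)=\dist(p,bp)$. Since $c\neq1$, we have $d>0$. The path $Z(p)$ degenerates to the two segments $p\to q\to cp$, which we call the \emph{zigzag}. Call it \emph{simple} if it projects to a simple closed curve in $\hat W$.

\begin{lem}\label{perturb}
If some handle has a simple zigzag, then $\rho$ is geometric.
\end{lem}

\begin{proof}
Replacing $b$ by $ba$ preserves the zigzag and the point $bp$, and rotates $b^{-1}p$ about $p$. So we may assume that the directions from $p$ to $bp$ and to $b^{-1}p$ are not opposite. Choose a direction making an acute angle with both, and let $x$ lie at a small distance $\epsilon$ from $p$ in that direction.

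The zigzag is simple, so for small $\epsilon$ the only possible self-intersections of the projection of $Z(x)$ are among the three consecutive sides near $p$, or the three near $q$. Near $p$ these are
\[
[bx,x],\quad [x,ax],\quad a[x,bx].
\]
By the choice of direction, distance from $p$ strictly increases along $[x,bx]$. So the two long sides meet the closed $\epsilon$-ball about $p$, which contains the short side, only at $x$ and $ax$. A common point of the long sides would be fixed by $a$, since each has only one point at a given distance from $p$. This is impossible.

Near $q$, applying $(ab)^{-1}$ gives the same picture with $(a^{-1},b^{-1})$ in place of $(a,b)$. So $Z(x)$ projects to a simple curve, and lemma \ref{sew} applies.
\end{proof}

The $c$-translates of the zigzag form a path $\ldots,c^{-1}q,p,q,cp,\ldots$ with all sides of length $d$. The rotation $a$ about $p$ takes $c^{-1}q=bp$ to $q$, and the rotation $(ab)a^{-1}(ab)^{-1}$ about $q$ takes $p$ to $cp$. So the path turns alternately left and right through equal angles, and is preserved by a glide reflection with square $c$.

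It follows that the midpoints of the sides lie on the axis $L$ of $c$, and that $p,q$ lie on opposite sides of $L$ at the same distance $h$. If $\theta=\pi$, the path is $L$ and the zigzag is simple. Assume then that $\theta<\pi$. If $\ell$ is the translation length of $c$, there is a right triangle with legs $h$ and $\ell/4$, hypotenuse $d/2$, and angle $\theta/2$ opposite $\ell/4$. Thus $h$ and $\ell$ are positive continuous functions of $d$, tending to $0$ with $d$.

Replacing $B$ by $B^{-1}$ replaces $\Gamma$ by $b^{-1}\Gamma b$ and the path by its $b^{-1}$-translate, reversed. This exchanges the roles of $p$ and $q$. So we may always take $p$ on the funnel side of $L$.

\subsection{A nearly shortest zigzag is simple}

Let $d_0$ be the infimum of $d$ over all handles $(A,B)$, and take a sequence of handles with $d\to d_0$. We show that their zigzags are eventually simple. By lemma \ref{perturb}, this proves theorem \ref{every}.

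We use the collar lemma \cite{Bu}: a simple closed geodesic of length $\ell$ has an embedded collar of width $w$ on each side, where $\sinh w\,\sinh(\ell/2)=1$. If $d_0=0$, then $h\to0$ and $w\to\infty$. The zigzag is a graph over $L$ and eventually lies in the collar, so it is simple.

Suppose $d_0>0$. The collar lemma bounds the injectivity radius along $L$ from below, and $h$ is bounded. So there is $\delta>0$, independent of the handle in our sequence, such that
\begin{equation}\label{sep}
\text{every nontrivial element of $\Gamma$ moves both $p$ and $q$ by at least $\delta$.}
\end{equation}

\begin{lem}\label{near}
Along the sequence, $\dist(q,\Gamma p)\to d_0$.
\end{lem}

\begin{proof}
The segment $[p,cp]$ projects to a simple loop in the funnel. It cuts off a compact convex surface $W^+$ with one corner. Let $M$ be the line through $p$ and $cp$; it is at positive distance from $L$. Let $n(y)$ be the hyperbolic sine of the signed distance from $y$ to $M$, positive on the side of $L$.

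There is a constant $\nu>0$, independent of the handle, such that $n\geq\nu$ on $\Gamma p\setminus\{p,cp\}$. Indeed, if $\gamma\notin\langle c\rangle$ then $L$ separates $\gamma p$ from $M$. The remaining points $c^kp$ lie on a curve equidistant from $L$, and among them $n$ is least at $k=-1,2$, where it is positive. Both lower bounds depend only on $d$, continuously.

Put $f(y)=\cosh\dist(q,y)-\cosh d$. If $f\geq0$ on $\Gamma p$, then $\dist(q,\Gamma p)=d$, so we need only consider the other handles. For these, $f$ is negative at finitely many points of $\Gamma p$. Hence $-f/n$ attains a maximum $\kappa>0$ on $\Gamma p\setminus\{p,cp\}$, say at $p'$. The function $f+\kappa n$ is non-negative on $\Gamma p$, and its zeros there form a finite set containing $p$, $cp$ and $p'$. In the hyperboloid model, $f+\kappa n=\lambda-\cosh d$ with $\lambda$ linear.

Let $\Delta$ be the triangle with vertices $p,cp,p'$. For $1\neq\gamma\in\Gamma$, the linear function $\lambda-\lambda\circ\gamma^{-1}$ is non-positive at the vertices of $\Delta$ and non-negative at those of $\gamma\Delta$. It is not identically zero, for otherwise $\gamma$ would permute our finite set and so have finite order. It therefore separates the interiors of $\Delta$ and $\gamma\Delta$. So the interior of $\Delta$ embeds in $W^+$, and the segment from the midpoint of $[p,cp]$ to $p'$ projects to a simple arc.

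This arc gives a new handle. Each lift of $A$ to $\tilde S$ has a \emph{centre}, the point fixed by the $\rho$-image of its stabiliser. For any handle, $d$ is the distance between the centres of two lifts of $A$ joined by a lift of $B$. The first and third sides of $W$ are copies of $A$; lifted from the base corner, they lie on lifts with centres $p$ and $q$. Collapse these two sides to points, and identify the result with $W^+$, compatibly with $\rho$, so that they become the corner and the midpoint of the boundary loop.

Our arc is then a simple arc in $S$ joining the two sides of $A$. It lifts to an arc joining lifts of $A$ with centres $q$ and $p'$. Sliding its ends along $A$ to the basepoint gives a handle $(A,B')$, so $\dist(q,p')\geq d_0$. Therefore
\[
\kappa\nu\leq\kappa n(p')=-f(p')\leq\cosh d-\cosh d_0\longrightarrow0 .
\]
Finally, $f\geq-\kappa n$ on $\Gamma p$, and $n$ is uniformly bounded within distance $d$ of $q$. So the minimum of $f$ on $\Gamma p$ tends to $0$.
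\end{proof}

Suppose now that infinitely many zigzags in the sequence are not simple. For each of them, two distinct $\Gamma$-translates $[u,v]$ and $[u',v']$ of sides meet other than at a common endpoint $u=u'$ or $v=v'$. Here $u,u'\in\Gamma p$ and $v,v'\in\Gamma q$. The segments have equal length, so in fact $u\neq u'$ and $v\neq v'$.

Translate them into a bounded region and pass to a limit. By \eqref{sep} and lemma \ref{near}, we get two segments of length $d_0$, meeting at a point $y$, with
\[
u\neq u',\qquad v\neq v',\qquad \dist(u,v')\geq d_0,\qquad \dist(u',v)\geq d_0 .
\]
The paths $u\to y\to v'$ and $u'\to y\to v$ have total length $2d_0$, so both are geodesics of length $d_0$. If $y\neq u$, then $v$ and $v'$ both lie at distance $d_0$ along the ray from $u$ through $y$, so $v=v'$. Hence $y=u$, and likewise $y=u'$. This contradiction proves theorem \ref{every}.

\section{The genus 2 surface}\label{sec:two}

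We prove theorem \ref{two}. Choose handles $(A,B)$ and $(A',B')$ on the two sides of the separating curve, with $[A,B][A',B']=1$. If $c=1$, both pairs commute and $e(\rho)=0$. So $c$ is elliptic or parabolic.

\subsection{Joining along an elliptic}

Here we follow \cite{FM}. A pair with elliptic commutator is the holonomy of a hyperbolic torus with one cone point, of angle less than $2\pi$ \cite[Theorem 3.4.1]{G03}. We thus have two tori, with cone angles $\theta$ and $\theta'$, whose cone points develop to the centre $p$ of $c$.

Collapsing the separating curve gives an equivariant map $\tilde S\to\hyp^2$ of signed area $\pm(2\pi-\theta)\pm(2\pi-\theta')$. By the area formula this equals $\pm2\pi$. So the two orientations agree, and $\theta+\theta'=2\pi$.

Choose $y\neq p$ close to $p$. Slit each torus along a geodesic from its cone point which develops onto $[p,y]$. Both new boundaries develop onto the path $\ldots,y,p,cy,p,c^2y,\ldots$, so the developing maps fit together, without folding. The two cone points merge into a smooth point, and the two tips of the slits merge into a cone point of angle $4\pi$.

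\subsection{Joining along a parabolic}

Since $e(\rho)$ is odd, the product of the two commutators in $SL_2\R$ is $-I$. So we may label the handles so that $\Tr[a,b]=2$. Then $a$ and $b$ share the fixed point of $c$, which we put at $\infty$, and they are non-commuting affine maps. Their handle has Euler number $0$. By Goldman's theorem, $\hyp^2/\Gamma$ is a torus with a cusp.

The twists \eqref{twists} and their inverses act through $SL_2\Z$ on the nonzero vector of logarithms of the multipliers of $a$ and $b$. So we can make both multipliers greater than $1$. After conjugating, possibly by a reflection,
\[
a(z)=\lambda z,\qquad b(z)=\mu z+1-\mu,\qquad \lambda,\mu>1 .
\]
Put $w=\lambda(\mu-1)$ and $w'=(\lambda-1)(\mu-1)$, so that $0<w'<w$. For $x=iy$ the vertices of $Z(x)$ are
\[
iy,\quad i\lambda y,\quad -w+i\lambda\mu y,\quad -w+i\mu y,\quad -w'+iy .
\]
The first four span a quadrilateral with two vertical sides, and the fifth lies below its bottom side. So $Z(x)$ and $[cx,x]$ bound an embedded pentagon lying above $[cx,x]$.

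For large $y$, the segment $[cx,x]$ projects to a simple loop around the cusp. Cut off the cusp along this loop and attach the pentagon in its place. Then $Z(x)$ bounds, and lemma \ref{sew} completes the proof.

\end{document}
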